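\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ci}{\mathcal{C}^\infty}
\newcommand{\cic}{\mathcal{C}^\infty_{\mathrm{comp}}}
\newcommand{\intb}{\mathrm{int}\,{\mathbb B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ulA}{\underline{A}}
\newcommand{\ulhA}{\underline{\widehat{A}}}
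\newcommand{\ulE}{\underline{\mathcal{E}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Resolvent of a Cone Differential Operator by Scaling]
      {The Resolvent of a Cone Differential Operator by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $\ulA$ be a closed extension, in a weighted $L_p$-space, of an elliptic
 differential operator on a manifold with conical singularities. For dilation
 invariant domains, Schrohe and Seiler gave conditions under which the
 resolvent of $\ulA$ exists far out in a sector and is the sum of a flat cone
 operator and a Green operator, both depending on a parameter.

 We give a short proof of their theorem which needs no calculus of singular
 operators. The Mellin symbol is the restriction of an ordinary parametrix to
 one cross-section of the model cone. The Green kernel is estimated by testing
 the model resolvent against two bump functions.
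\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Since the work of Seeley \cite{Seel}, the usual route to the complex powers and
the heat kernel of an elliptic operator has been to exhibit its resolvent as a
pseudodifferential operator with parameter. On a manifold with conical
singularities such a description also leads to bounded imaginary powers
\cite{CSS}, and thereby to maximal regularity for parabolic equations. The
singular case has an additional feature: an elliptic operator usually admits
many closed extensions \cite{Lesc}, and each has its own resolvent.

This note is concerned with the description of the resolvent found by Schrohe
and Seiler \cite[Theorem 3.5]{SS1}. One works on a compact manifold $\bz$ with
boundary $X$, with an operator $A$ that near $X$ coincides with
 $$\wh A=t^{-\mu}\sum_{j=0}^\mu a_j(-t\partial_t)^j,\qquad
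   a_j\in\mathrm{Diff}^{\mu-j}(X).$$
A closed extension $\ulA$ of $A$ determines an extension $\ulhA$ of $\wh A$ on
the infinite cone $\rz_+\times X$. Suppose that the domain of $\ulhA$ is
dilation invariant, and that a sector is free of spectrum of the principal
symbol and, except for the origin, of $\ulhA$. The theorem says that then
$(\eta^\mu-\ulA)^{-1}$ exists for large $\eta^\mu$ in the sector, and is the
sum of an operator with holomorphic Mellin symbol and a Green operator in the
sense of Schulze \cite{Schu}. We reprove it as Theorem \ref{main}, with the
same hypotheses and the same conclusion. In particular, the weight and the
exponent $1<p<\infty$ are arbitrary, nothing is assumed about the poles of the
inverted conormal symbol, and the Green symbol is classical.

The proof in \cite{SS1} starts from the parametrix theorem of the calculus of
flat cone operators. It corrects the conormal symbol by smoothing Mellin terms,
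separately on the left and on the right and at shifted weights. It then passes
to principal edge symbols and follows the asymptotic types of the Green
remainders. Later work has widened the scope. Gil, Krainer and Mendoza
\cite{GKM1}, \cite{GKM2} allow $t$-dependent coefficients and general domains
in $L_2$; they add a reduction to the boundary to a parametrix construction in
the edge calculus. Building on \cite{GKM1} and on the cone calculus with
parameters, Schrohe and Seiler \cite{SS2} extended their structure theorem to
this generality; see \cite{RSS} for boundary value problems. In \cite{SS2} the
conormal symbol must be invertible on two lines and the Green symbols need not
be classical, so that result does not include the one treated here. For model
operators that are invertible between two weighted Sobolev spaces there are the
constructions of Gil \cite{Gil} and Loya \cite{Loya}, and a streamlined one by
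Hintz \cite{Hint}. The latter works on a resolved double space and improves a
symbolic parametrix at two of its boundary faces.

Our starting point is that the parametrix need not be improved at the tip at
all. The Green class in the theorem asks only for a small gain of weight, and
the resolvent $\wh R$ of $\ulhA$ provides such a gain by itself. We restrict an
ordinary, properly supported parametrix of $\eta^\mu-\wh A$ to the
cross-section $t=1$ and extend it from there by dilations. This gives an
exactly homogeneous two-sided parametrix $Q$, together with a one-line formula
for its entire Mellin symbol (Proposition \ref{homog}). If $S$ and $T$ are the
two remainders, then
 $$\wh R=Q+SQ+S\wh RT,$$
and the last two terms satisfy the Green estimates by H\"older's inequality and
the gain of weight (Lemma \ref{gain}, Proposition \ref{green}). It remains to
patch $\wh R$ with an interior parametrix. We use no composition or parametrix
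theorem for cone operators, no asymptotic types, no analysis of the large end
of the cone, and no lemma of \cite{SS1}.

Several ingredients are borrowed. The patching formula and the device of
placing $\wh R$ between two remainders are those of \cite[Section 3.2]{SS1},
where it is also noted that the smoothing Mellin correction ends up in the
Green class. Patching with a model resolvent is older; see Br\"uning and Seeley
\cite{BrSe}. That a kernel supported near $t=t'$ has an entire Mellin symbol is
the principle behind Schulze's kernel cut-off \cite{Schu}, \cite{GSS} and
Melrose's small calculus \cite{Melr}. The gain of weight is well known
\cite{Lesc}, \cite{GiMe}; we include a proof, which uses Kondrat'ev's method of
rescaled interior estimates and contour shifts \cite{Kond}. Recognizing a Green
operator from separate information on it and on its adjoint is an idea from
\cite{Seil} and \cite{SS2}. Our contribution is the observation that the
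parametrix read off from one cross-section is already good enough, and the
short argument that results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cone differential operators and standard tools}

\subsection{Operators on $\bz$ and on the model cone}

Let $\bz$ be a smooth compact manifold with boundary $X$, $n=\dim X$, and let
$[0,1]\times X$ be a collar with variables $y=(t,x)$. Throughout, $A$ is a
differential operator of order $\mu\ge1$ on $\intb$ which in the collar equals
 \begin{equation}\label{model}
  \wh A=t^{-\mu}\sum_{j=0}^\mu a_j(-t\partial_t)^j,\qquad
  a_j\in\mathrm{Diff}^{\mu-j}(X).
 \end{equation}
On $X^\wedge=\rz_+\times X$ this expression defines the \emph{model cone
operator}. The principal symbol of $\wh A$ is
$t^{-\mu}\widetilde\sigma^\mu_\psi(A)(x,\xi,t\tau)$, where
 $$\widetilde\sigma^\mu_\psi(A)(x,\xi,\tau)=
   \sum_{j=0}^\mu\sigma^{\mu-j}_\psi(a_j)(x,\xi)(-i\tau)^j$$
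is the \emph{rescaled symbol}. The operators may act in a vector bundle which
over the collar is pulled back from $X$. We suppress it; transposes then act in
the dual bundle.

We use the density $dy=\frac{dt}{t}dx$ on $X^\wedge$, and extend both $dy$ and
$t$ from the collar to smooth positive objects on $\intb$. Kernels
$K(\eta;y,y')$ of operator families $K(\eta)$, and transposes $K^\top$, refer
to the bilinear pairing $\spk{u,v}=\int uv\,dy$. The letters $D,D'$ stand for
products of powers of $t\partial_t$ and differential operators on $X$. On $\bz$
they stand for differential operators which have this form near the boundary.

A \emph{cut-off function} is a non-negative, non-increasing element of
$\cic([0,1[)$ that equals $1$ near $0$. We write $\omega\prec\sigma$ if
$\sigma=1$ near the support of $\omega$.

Fix $\gamma\in\rz$ and $1<p<\infty$, let $p'$ be the dual exponent, and put
$m=\frac{n+1}{2}-\gamma$. The underlying spaces are
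 $$\calH=\calH^{0,\gamma}_p(\bz)=t^{-m}L_p(\bz,dy),\qquad
   \calK=\calK^{0,\gamma}_p(X^\wedge)=w^{-1}L_p(X^\wedge,dy),$$
where $w(t)=t^m$ for $t\le1$ and $w(t)=t^{(n+1)/p}$ for $t\ge1$. Their duals
are $\calH'=t^mL_{p'}$ and $\calK'=wL_{p'}$.

Let $(\kappa_\varrho u)(t,x)=u(\varrho t,x)$ for $\varrho>0$. A family
$K(\eta)$ on $X^\wedge$ is \emph{homogeneous of degree} $\nu$ if
$K(\varrho\eta)=\varrho^\nu\kappa_\varrho K(\eta)\kappa_\varrho^{-1}$ for all
$\varrho>0$. For the kernel this reads
 \begin{equation}\label{kernelhom}
  K(\varrho\eta;t,x,t',x')=\varrho^\nu K(\eta;\varrho t,x,\varrho t',x').
 \end{equation}
We put $a(\eta)=\eta^\mu-A$ and $\wh a(\eta)=\eta^\mu-\wh A$. The family
$\wh a$ is homogeneous of degree $\mu$.

\subsection{Closed extensions}

Assume that $A$ is elliptic and $\widetilde\sigma^\mu_\psi(A)$ is invertible.
Denote by $A_{\min}$ and $\wh A_{\min}$ the closures, in $\calH$ and $\calK$,
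of $A$ and $\wh A$ on test functions. As in \cite{SS1}, we consider a closed
extension $\ulA$ and the associated extension $\ulhA$, with domains
 $$\calD(\ulA)=\calD(A_{\min})\oplus\ulE,\qquad
   \calD(\ulhA)=\calD(\wh A_{\min})\oplus\ulE.$$
Here $\ulE$ is a finite-dimensional space of functions $e$ that are smooth in
the interior, are supported in $[0,1[\,\times X$, and satisfy $e,Ae\in\calH$.
All closed extensions arise in this way \cite[Section 2]{SS1}, but this fact
plays no role in the proof.

By interior elliptic regularity, both domains embed continuously in
$H^\mu_{p,\mathrm{loc}}$, and they contain $H^\mu_{p,\mathrm{comp}}$. Moreover,
for every cut-off function $\omega$,
 \begin{equation}\label{domains}
  \omega\,\calD(\ulA)\subset\calD(\ulhA),\qquad
  \omega\,\calD(\ulhA)\subset\calD(\ulA).
 \end{equation}
Indeed, $[A,\omega]$ has compact support in the interior. So if test functions
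$u_j$ converge to $u$ in one of the two graph norms, then $\omega u_j$
converges to $\omega u$ in both. For $e\in\ulE$, the difference $\omega e-e$ is
a test function.

\subsection{Pseudodifferential operators with parameter}\label{tools}

Let $M$ be a manifold without boundary, not necessarily compact, and
$\Sigma\subset\cz=\rz^2$ a closed sector. We write $L^\nu_{cl}(M;\Sigma)$ for
the Fr\'echet space of classical pseudodifferential families of order $\nu$ in
which $\eta\in\Sigma$ is treated as an additional covariable. A family is
\emph{smoothing} if its kernel lies in $\calS(\Sigma,\ci(M\times M))$, and
$\equiv$ denotes equality modulo such families. It is \emph{proper} if it is
properly supported, uniformly in $\eta$. We need the following textbook facts;
see \cite[\S9]{Shub}, \cite{Grub}, \cite{Schu}, and for $L_p$-continuity
\cite[Chapter XI]{Tayl}.
\begin{itemize}
 \item[(P1)] Off the diagonal, kernels are smooth and rapidly decreasing in
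  $\eta$. The calculus is closed under transposition and under products with
  one proper factor. Such a product is smoothing if one of its factors is.
 \item[(P2)] Let $B$ be a differential operator of order $\mu$ such that
  $\eta^\mu-\sigma^\mu_\psi(B)$ is invertible on
  $(T^*M\times\Sigma)\setminus0$. Then $\eta^\mu-B$ has a proper
  \emph{parametrix}, that is, a proper $P\in L^{-\mu}_{cl}(M;\Sigma)$ with
  $P(\eta^\mu-B)\equiv1\equiv(\eta^\mu-B)P$. Any two parametrices, proper or
  not, differ by a smoothing family.
 \item[(P3)] Let $K\in L^{-\mu}_{cl}(M;\Sigma)$ be proper. Then $K(\eta)$ maps
  $L_{p,\mathrm{loc}}$ continuously to $H^\mu_{p,\mathrm{loc}}$, the family
  $\spk{\eta}^\mu K(\eta)$ is equicontinuous on $L_{p,\mathrm{loc}}$, and each
  family $\partial^\alpha_\eta K(\eta)$ is equicontinuous on $\ci(M)$.
\end{itemize}
We also use the analytic Fredholm theorem \cite{Stei}: if $s$ is an entire
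function with values in the compact operators on a Banach space, and $1-s(z)$
is invertible for some $z$, then $(1-s)^{-1}$ is meromorphic on $\cz$.

Finally, $M^\nu_O(X;\Sigma)$ is the space of entire functions
$h:\cz\to L^\nu_{cl}(X;\Sigma)$ for which
$(\tau,\zeta)\mapsto h(\beta+i\tau,\zeta)$ belongs to
$L^\nu_{cl}(X;\rz\times\Sigma)$, boundedly for $\beta$ in compact subsets of
$\rz$. With $\calM u(z)=\int_0^\infty t^zu(t)\frac{dt}{t}$ and any vertical
line $\Gamma$, one sets
 $$(\op_M(h)(\eta)u)(t)=\frac{1}{2\pi i}\int_\Gamma
   t^{-z}h(z,t\eta)\,\calM u(z)\,dz,\qquad u\in\cic(X^\wedge).$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Structure of the resolvent}

\subsection{Ellipticity assumptions and main theorem}

Let $\Lambda=\{\lambda\in\cz:|\arg\lambda|\ge\theta\}\cup\{0\}$ with
$0\le\theta<\pi$, and let $\Sigma$ be a closed sector that
$\eta\mapsto\eta^\mu$ maps bijectively onto $\Lambda$. The hypotheses of
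\cite{SS1} are:
\begin{itemize}
 \item[(E1)] The spectra of $\sigma^\mu_\psi(A)$ and
  $\widetilde\sigma^\mu_\psi(A)$ at non-zero covectors do not meet $\Lambda$.
 \item[(E2)] $\kappa_\varrho\calD(\ulhA)=\calD(\ulhA)$ for all $\varrho>0$.
 \item[(E3)] $\Lambda\setminus\{0\}$ lies in the resolvent set of $\ulhA$ in
  $\calK$.
\end{itemize}

\begin{theorem}[Schrohe--Seiler]\label{main}
 Assume {\rm(E1)}, {\rm(E2)} and {\rm(E3)}.
 \begin{itemize}
  \item[a)] Only finitely many points of the spectrum of $\ulA$ lie in
   $\Lambda$.
  \item[b)] There are $\eps>0$ and
   $c\in C^{-\mu}_O(\Sigma)+C^{-\mu}_G(\Sigma;\gamma,\gamma,\eps)$ such that
   $(\eta^\mu-\ulA)^{-1}=c(\eta)$ for all sufficiently large $\eta\in\Sigma$.
 \end{itemize}
\end{theorem}

We shall prove the explicit formula
 \begin{equation}\label{formula}
  (\eta^\mu-\ulA)^{-1}=
  \sigma\big\{t^\mu\op_M(h)(\eta)+G(\eta)\big\}\sigma_0
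  +(1-\sigma)P(\eta)(1-\sigma_1)+r(\eta).
 \end{equation}
Here $\sigma_1\prec\sigma\prec\sigma_0$ are arbitrary cut-off functions,
$h\in M^{-\mu}_O(X;\Sigma)$, and $P$ is a parametrix of $a$ on $\intb$. The
family $G$ is homogeneous of degree $-\mu$, and the kernels of $G$ and $r$
satisfy the pointwise estimates \eqref{greenest} and \eqref{residual} below.
The classes in b) are recalled in the appendix, where we check that
\eqref{formula} has the required form.

\subsection{A homogeneous parametrix}

For $k>1$ let $W_k$ be the subset of $X^\wedge\times X^\wedge$ on which
$1/k\le t'/t\le k$. Families with kernel supported in some $W_k$ are proper.

\begin{proposition}\label{homog}
 Under {\rm(E1)}, $\wh a$ has a parametrix
 $Q\in L^{-\mu}_{cl}(X^\wedge;\Sigma)$ which is homogeneous of degree $-\mu$
 and whose kernel is supported in $W_2$. Moreover,
 $Q(\eta)=t^\mu\op_M(h)(\eta)$ with $h\in M^{-\mu}_O(X;\Sigma)$.
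\end{proposition}

\begin{proof}
 By (P2), $\wh a$ has a parametrix $\wh P$. By (P1) we may multiply its kernel
 by a function of $t'/t$, and so assume that it is supported in $W_2$. Since
 $\wh a$ is homogeneous, each of the families
 $\wh P_\varrho(\eta)=
 \varrho^\mu\kappa_\varrho^{-1}\wh P(\varrho\eta)\kappa_\varrho$
 is again a parametrix. The identity
  $$\wh P_\varrho-\wh P=
    \wh P_\varrho(1-\wh a\wh P)-(1-\wh P_\varrho\wh a)\wh P$$
 and (P3) show that the kernel $k(\varrho,\eta;y,y')$ of
 $\wh P_\varrho-\wh P$ is smooth in all variables. Its derivatives decrease
 rapidly in $\eta$, locally uniformly in $(\varrho,y,y')$. Now define
  \begin{equation}\label{defQ}
   (Q(\eta)u)(t,x)=(\wh P_t(\eta)u)(t,x)=
   t^\mu\big(\wh P(t\eta)\kappa_tu\big)(1,x).
  \end{equation}
 Then $Q-\wh P$ has the kernel $k(t,\eta;y,y')$ and is therefore smoothing. So
 $Q$ is a parametrix. Its homogeneity and its support property are evident from
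 the last expression in \eqref{defQ}.

 For $v\in\ci(X)$ put
  \begin{equation}\label{defh}
   h(z,\zeta)v=\big(\wh P(\zeta)(t^{-z}v)\big)\big|_{t=1}.
  \end{equation}
 The Mellin inversion formula for a test function $u$ converges in
 $\ci(X^\wedge)$, where $\wh P(\zeta)$ is continuous. Inserting it in
 \eqref{defQ} gives $Q(\eta)=t^\mu\op_M(h)(\eta)$.

 It remains to identify the class of $h$. For
 $K\in L^{-\mu}_{cl}(X^\wedge;\Sigma)$ with kernel supported in $W_2$, let
 $(\Phi K)(\tau,\zeta)v=(K(\zeta)(t^{-i\tau}v))|_{t=1}$. This involves only a
 compact part of the kernel, so we may cut off $K$ on both sides. Use
 $r=-\log t$ as a coordinate. After a partition of unity on $X$, the family $K$
 is a finite sum of operators with left symbols $q(r,x,\tau,\xi,\zeta)$ in
 charts $\rz\times U$, plus a smoothing family with compactly supported kernel.
 An operator of the first kind sends $e^{ir\tau}v$ to
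 $e^{ir\tau}q(r,x,\tau,D_x,\zeta)v$, and thus contributes
 $q(0,x,\tau,D_x,\zeta)$ to $\Phi K$. The smoothing family contributes the
 Fourier transform in $r'$ of its kernel at $r=0$, which decreases rapidly in
 $(\tau,\zeta)$. Hence $\Phi$ is a continuous linear map into
 $L^{-\mu}_{cl}(X;\rz\times\Sigma)$. Now $z\mapsto t^z\wh Pt^{-z}$ is entire
 with values in $L^{-\mu}_{cl}(X^\wedge;\Sigma)$, and
  $$h(z+i\tau,\zeta)=\Phi(t^z\wh Pt^{-z})(\tau,\zeta).$$
 Taking $\tau=0$ shows that $h$ is entire. Taking $z$ real gives the required
 behavior on vertical lines.
\end{proof}

The remainders
 $$S=1-Q\,\wh a,\qquad T=1-\wh a\,Q$$
are smoothing and homogeneous of degree $0$, with kernels supported in $W_2$.
Also, $\kappa_\varrho Q(\eta)\kappa_\varrho^{-1}=\varrho^\mu Q(\varrho\eta)$
and $\kappa_\varrho$ preserves $dy$. So (P3), applied on $[1,2]\times X$,
yields
 \begin{equation}\label{slab}
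  \|Q(\eta)f\|_{L_p([\varrho,2\varrho]\times X)}\le
  C\varrho^\mu\spk{\varrho\eta}^{-\mu}\,
  \|f\|_{L_p([\varrho/2,4\varrho]\times X)}
 \end{equation}
for all $\varrho>0$ and $\eta\in\Sigma$.

\subsection{A gain of weight}

In this subsection $\|u\|$ denotes the norm of $t^mu$ in
$L_p({]0,1[}\times X,dy)$.

\begin{lemma}\label{gain}
 Assume {\rm(E1)}. There are $0<\delta<\mu$ and $C>0$ such that
  $$\|t^{-\delta}u\|\le C\big(\|u\|+\|\wh Au\|\big)$$
 for all $u$ on ${]0,1[}\times X$ for which the right-hand side is finite.
\end{lemma}

\begin{proof}
 Normalize so that $\|u\|+\|\wh Au\|\le1$, and extend $u$ by zero. The operator
 $S_0=S(0)$ commutes with dilations. Its kernel therefore has the form
 $k(t'/t,x,x')$, with $k$ smooth and supported in $[\frac12,2]\times X\times X$.
 Let $v=u-S_0u$. This function vanishes for $t>2$ and is bounded in $L_p$ on
 $\frac12\le t\le2$. For $t<\frac12$ it equals $-Q(0)\wh Au$. Summing
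 \eqref{slab} over $\varrho=2^{-j}$, $j\ge2$, we obtain
  \begin{equation}\label{vest}
   \|t^{m-\mu}v\|_{L_p(X^\wedge)}\le C.
  \end{equation}

 We take Mellin transforms with values in $L_p(X)$ and apply H\"older's
 inequality. By \eqref{vest}, $\calM v$ is holomorphic for $\re z>m-\mu$ and
 bounded by a constant on $m-\frac\mu2\le\re z\le m+1$. The function $\calM u$
 is holomorphic for $\re z>m$, where
  \begin{equation}\label{blowup}
   \|\calM u(z)\|_{L_p(X)}\le C(\re z-m)^{-1/p'}
  \end{equation}
 and
  $$(1-s(z))\calM u(z)=\calM v(z),\qquad
    s(z)=\int_0^\infty\varrho^{-z}k(\varrho)\,\frac{d\varrho}{\varrho}.$$
 Here $k(\varrho)$ is regarded as an integral operator on $X$. The function $s$
 is entire, its values are compact on $L_p(X)$, and it decreases rapidly as
 $|\im z|\to\infty$, uniformly in vertical strips. By the analytic Fredholm
 theorem $(1-s)^{-1}$ is meromorphic. In each strip it has finitely many poles
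 and is bounded for large $|\im z|$. Choose $0<\delta\le\mu/4$ so that no pole
 satisfies $m-2\delta\le\re z<m$.

 The function $U=(1-s)^{-1}\calM v$ continues $\calM u$ meromorphically. It has
 no pole on the line $\re z=m$, by \eqref{blowup} and $1/p'<1$. Hence it is
 holomorphic for $\re z\ge m-2\delta$. Since $\calM(S_0u)=sU$, we may move the
 contour in the inversion formula from $\re z=m+1$ to the left:
  $$(S_0u)(t)=\frac{1}{2\pi i}\int_{\re z=m-2\delta}
    t^{-z}s(z)(1-s(z))^{-1}\calM v(z)\,dz.$$
 Thus $\|(S_0u)(t)\|_{L_p(X)}\le Ct^{2\delta-m}$, with $C$ independent of $u$.
 Together with \eqref{vest} and $u=v+S_0u$ this proves the lemma.
\end{proof}

The lemma holds for every real $m$ and every $1<p<\infty$. The formal transpose
$\wh A^\top$ is again of the form \eqref{model}, and its rescaled symbol
satisfies (E1). So the lemma applies to $(\wh A^\top,-m,p')$ as well. We fix a
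$\delta$ that serves in both cases and put $\eps=\delta/2$.

\subsection{The resolvent of the model cone operator}

By (E3), $\wh R(\eta)=(\eta^\mu-\ulhA)^{-1}$ is a smooth
$\calL(\calK)$-valued function on $\Sigma\setminus\{0\}$. By (E2) it is
homogeneous of degree $-\mu$.

\begin{proposition}\label{green}
 We have $\wh R=Q+G$ on $\calK$, where $G$ is homogeneous of degree $-\mu$ and
 has a smooth kernel. For all $\alpha$, $D$, $D'$ and $N$,
  \begin{equation}\label{greenest}
   |\partial_\eta^\alpha D_yD'_{y'}G(\eta;y,y')|\le
   C|\eta|^{-\mu-|\alpha|}\Big(\frac{t'}{t}\Big)^{m}\,
   \frac{(t|\eta|)^\eps}{\spk{t\eta}^N}\,
   \frac{(t'|\eta|)^\eps}{\spk{t'\eta}^N},
  \end{equation}
 uniformly in $\eta\in\Sigma\setminus\{0\}$ and $y,y'\in X^\wedge$.
\end{proposition}

\begin{proof}
 Let $u$ be a test function. The proper family $Q$ acts on all distributions,
 so we can apply it to $\wh a\wh Ru=u$. This gives $\wh Ru=Qu+S\wh Ru$. Next,
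 $Qu$ is a test function and hence lies in $\calD(\ulhA)$. Applying $\wh R$ to
 $\wh aQu=u-Tu$ gives $\wh Ru=Qu+\wh RTu$. On test functions we therefore have
  \begin{equation}\label{sandwich}
   G:=\wh R-Q=SQ+S\wh RT.
  \end{equation}
 This family is homogeneous of degree $-\mu$. By \eqref{kernelhom} it suffices
 to prove \eqref{greenest} at points with $|\eta|=1$.

 Let $K$ be one of $S$, $T$, $SQ$. It is smoothing and homogeneous of degree
 $-\nu$, where $\nu=0,0,\mu$ respectively, and its kernel is supported in
 $W_4$. By \eqref{kernelhom},
 $K(\eta;t,x,t',x')=t^\nu K(t\eta;1,x,t'/t,x')$. Hence
  \begin{equation}\label{bump}
   |\partial_\eta^\alpha D_yD'_{y'}K(\eta;y,y')|\le Ct^\nu\spk{t}^{-N},
   \qquad|\eta|=1,
  \end{equation}
 for every $N$. As $t$ and $t'$ are comparable on $W_4$ and $2\eps<\mu$, the
 term $SQ$ satisfies \eqref{greenest}.

 The kernel of $S\wh RT$ is the smooth function
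 $\spk{\wh R(\eta)T(\eta;\cdot,y'),S(\eta;y,\cdot)}$. The derivatives of
 $\wh R$ are combinations of its powers with polynomial coefficients. So a
 derivative of this kernel is a finite sum of terms
 $\spk{\wh R(\eta)^k\psi,\varphi}$, $k\ge1$, with bounded coefficients. Here
 $\varphi$ is a derivative of $S(\eta;y,\cdot)$ and $\psi$ is a derivative of
 $T(\eta;\cdot,y')$. These are bump functions supported in $[t/2,2t]\times X$
 and $[t'/2,2t']\times X$. Write $\mathbf t$ for multiplication by the radial
 variable. Then \eqref{bump} gives, for $\beta\in\{0,\delta\}$ and every $N$,
  $$\|\mathbf t^\beta\varphi\|_{\calK'}\le Ct^{\beta-m}\spk{t}^{-N},\qquad
    \|\mathbf t^\beta\psi\|_{\calK}\le C(t')^{\beta+m}\spk{t'}^{-N}.$$
 The rapid decay has absorbed the polynomial weight $w$ at infinity.

 Since $\wh A\wh R=\eta^\mu\wh R-1$, Lemma \ref{gain} shows that
 $\mathbf t^{-\delta}\wh R$ is bounded on $\calK$. Transposing the identity
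 $\wh R\wh au=u$ for test functions gives
 $\wh A^\top\wh R^\top=\eta^\mu\wh R^\top-1$ in the sense of distributions. So
 $\mathbf t^{-\delta}\wh R^\top$ is bounded on $\calK'$, by the same lemma. Both
 bounds are uniform for $|\eta|=1$. Consequently
  \begin{align*}
   |\spk{\wh R^k\psi,\varphi}|
   &\le C\min\big\{\|\psi\|_\calK\|\mathbf t^\delta\varphi\|_{\calK'},\;
     \|\mathbf t^\delta\psi\|_\calK\|\varphi\|_{\calK'}\big\}\\
   &\le C\min\{t,t'\}^\delta\,(t'/t)^m\spk{t}^{-N}\spk{t'}^{-N}.
  \end{align*}
 As $\min\{t,t'\}^\delta\le(tt')^\eps$, this proves \eqref{greenest}.

 By \eqref{greenest} and H\"older's inequality, the kernel of $G(\eta)$ defines
 a bounded operator on $\calK$. Since $Q(\eta)$ is continuous on
 $L_{p,\mathrm{loc}}$, the identity $\wh R=Q+G$ extends to $\calK$ by density.
\end{proof}

\subsection{The resolvent on $\bz$}

Call a family $r(\eta)$ on $\bz$, defined for large $\eta\in\Sigma$,
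\emph{residual} if it has a smooth kernel such that, for all $\alpha$, $D$,
$D'$ and $N$,
 \begin{equation}\label{residual}
  |\partial_\eta^\alpha D_yD'_{y'}r(\eta;y,y')|\le
  C|\eta|^{-N}\,t^{\eps-m}\,(t')^{\eps+m}.
 \end{equation}
Note that $t^{\eps-m}\in\calH$ and $t^{\eps+m}\in\calH'$. This has two
consequences.
\begin{itemize}
 \item[(R1)] A residual family and all its derivatives decrease rapidly in
  $\calL(\calH)$.
 \item[(R2)] If $r_1,r_2$ are residual and $B(\eta)\in\calL(\calH)$ is bounded
  together with all its derivatives, then $r_1Br_2$ is residual. Indeed, its
  kernel is $\spk{B(\eta)r_2(\eta;\cdot,y'),r_1(\eta;y,\cdot)}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
 Choose cut-off functions $\omega\prec\sigma_1\prec\sigma\prec\sigma_0$, and
 let $\phi=1-\omega\in\cic(\intb)$. Let $P$ be a proper parametrix of $a$ on
 $\intb$. Put
  $$c_0=\sigma Q\sigma_0+(1-\sigma)P(1-\sigma_1),\qquad g=\sigma G\sigma_0,$$
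 and
  $$b=c_0+g=\sigma\wh R\sigma_0+(1-\sigma)P(1-\sigma_1).$$
 By \eqref{domains} and (P3), $b(\eta)$ maps $\calH$ into $\calD(\ulA)$ for
 $\eta\neq0$.

 We record two facts about the summands of $b$. First, $Q\equiv P$ on
 ${]0,1[}\times X$ by (P2). Together with (P1) this gives
  $$c_0-P=\sigma(Q-P)\sigma_0-\sigma P(1-\sigma_0)-(1-\sigma)P\sigma_1\equiv0.$$
 So $c_0$ is a proper parametrix of $a$ on $\intb$. Hence $\phi(1-ac_0)$ and
 $(1-c_0a)\phi$ are smoothing with compactly supported kernels, and in
 particular residual. Second, $g\phi$, $ga\phi$ and $\phi ag$ are residual by
 \eqref{greenest}. Indeed, on the supports of their kernels $t$ or $t'$ is
 bounded below, so that $\spk{t\eta}^{-N}$ or $\spk{t'\eta}^{-N}$ is
 $O(|\eta|^{-N})$.

 Now consider $r_R=1-ab$ on $\calH$ and $r_L=1-ba$ on $\calD(\ulA)$. For
 $u\in\calH$ we have $bu=\wh R\sigma_0u$ near the support of $\omega$, and so
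 $\omega r_R=0$. For $u\in\calD(\ulA)$ we have $\omega u\in\calD(\ulhA)$ by
 \eqref{domains}. Thus $ba\omega u=\sigma\wh R\,\wh a\omega u=\omega u$, that
 is, $r_L\omega=0$. It follows that
  $$r_R=\phi r_R=\phi(1-ac_0)-\phi ag,\qquad
    r_L=r_L\phi=(1-c_0a)\phi-ga\phi$$
 are both given by residual kernels. By (R1) their norms in $\calL(\calH)$ are
 at most $\frac12$ for large $|\eta|$. For such $\eta$, the identity $ba=1-r_L$
 shows that $\eta^\mu-\ulA$ is injective, and $ab=1-r_R$ shows that it is
 surjective. Its inverse is
  $$b(1-r_R)^{-1}=b+r,\qquad r=br_R+(br_R)(1-r_R)^{-1}r_R.$$

 We claim that $r$ is residual. Write $br_R=c_0r_R+(g\phi)r_R$. The second
 summand is residual by (R2). The kernel of the first is obtained by applying
 the proper family $c_0(\eta)$ to the functions $r_R(\eta;\cdot,y')$, all of
 which are supported in $\mathrm{supp}\,\phi$. So it is residual by (P3). The
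 derivatives of $(1-r_R)^{-1}$ are bounded by (R1), and (R2) gives the claim.
 This proves \eqref{formula}. Part b) follows from it by Lemma \ref{classes}.

 For a), let $u$ range over the unit ball of $\calD(\ulA)$. By Lemma
 \ref{gain}, the part of $u$ in $\{t<\varrho\}$ has norm $O(\varrho^\delta)$ in
 $\calH$. On the complement, interior regularity and Rellich's theorem apply.
 Hence $\calD(\ulA)$ embeds compactly in $\calH$. So $\ulA$ has compact
 resolvent, and its spectrum has no finite accumulation point. By b), the part
 of the spectrum in $\Lambda$ is bounded, and therefore finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Decay of the resolvent}

Theorem \ref{main} is the input from which bounded imaginary powers are
obtained in \cite[Section 4]{SS1}, by the method of \cite{CSS}. We have nothing
to add to that step. The norm estimate stated there, however, can be read off
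from \eqref{formula} without the mapping properties of the cone calculus.

\begin{corollary}
 Under {\rm(E1)}, {\rm(E2)} and {\rm(E3)} we have
 $\|(\lambda-\ulA)^{-1}\|_{\calL(\calH)}\le C/|\lambda|$ for all sufficiently
 large $\lambda\in\Lambda$.
\end{corollary}

\begin{proof}
 Each term in \eqref{formula} has norm $O(|\eta|^{-\mu})$. For
 $\sigma Q\sigma_0$, sum \eqref{slab} over dyadic $\varrho$ and use
 $\varrho^\mu\spk{\varrho\eta}^{-\mu}\le|\eta|^{-\mu}$. For $\sigma G\sigma_0$,
 use \eqref{greenest} and H\"older's inequality; the norms of
 $(t|\eta|)^\eps\spk{t\eta}^{-N}$ in $L_p(\frac{dt}{t})$ and
 $L_{p'}(\frac{dt}{t})$ are finite for $N>\eps$ and do not depend on $\eta$.
 The remaining two terms are covered by (P3) and (R1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix: The operator classes}

We recall as much of the definitions in \cite[Section 6]{SS1} as is needed to
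pass from \eqref{formula} to Theorem \ref{main}.b). The full classes also allow
$t$-dependent Mellin symbols, flat Green terms and non-empty asymptotic types.
None of these occurs here.

\subsection{Flat cone operators}

The class $C^{-\mu}_O(\Sigma)$ contains all families
 $$\sigma\,t^\mu\op_M(h)(\eta)\,\sigma_0+
   (1-\sigma)\widetilde P(\eta)(1-\sigma_1),$$
where $h\in M^{-\mu}_O(X;\Sigma)$, $\sigma_1\prec\sigma\prec\sigma_0$, and
$\widetilde P\in L^{-\mu}_{cl}(2\bz;\Sigma)$ lives on the double of $\bz$. In
\cite{SS1} such representations are normalized by means of a fixed
$0<\varrho_0<1$: the cut-off functions equal $1$ near $[0,\varrho_0]$, and
$t^\mu\op_M(h)\equiv\widetilde P$ on ${]\varrho_0,1[}\times X$.

\subsection{Green operators}

Let $m_\gamma=\frac{n+1}{2}-\gamma$. The Fr\'echet space
$\calS^\gamma_\eps(X^\wedge)$ consists of the smooth functions $u$ with
 $$t^{m_\gamma-\beta}\spk{t}^NDu\in L_2(X^\wedge,dy)\qquad
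   \text{for all }D,\ N\text{ and }0\le\beta<\eps.$$
The space $\calC^{\infty,\gamma}_\eps(\bz)$ is defined by the same condition on
$\bz$. About the weighted Sobolev spaces $\calK^{s,\gamma}_2(X^\wedge)$,
$s\in\rz$, we need two facts. They contain $\calS^\gamma_\eps(X^\wedge)$
continuously, and the scalar product of $L_2(t^{n+1}dy)$ identifies the dual of
$\calK^{s,\gamma}_2$ with $\calK^{-s,-\gamma}_2$. The same holds for
$\calH^{s,\gamma}_2(\bz)$ and $\calC^{\infty,\gamma}_\eps(\bz)$. Adjoints refer
to this scalar product.

The class $C^{-\mu}_G(\Sigma;\gamma,\gamma,\eps)$ contains all families
$\sigma K\sigma_0+\widetilde r$ such that, for every $s\in\rz$,
 \begin{align*}
  K&\in S^{-\mu}_{cl}(\Sigma;\calK^{s,\gamma}_2,\calS^\gamma_\eps),&
  K^*&\in S^{-\mu}_{cl}(\Sigma;\calK^{s,-\gamma}_2,\calS^{-\gamma}_\eps),\\
  \widetilde r&\in\calS\big(\Sigma,
     \calL(\calH^{s,\gamma}_2,\calC^{\infty,\gamma}_\eps)\big),&
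  \widetilde r^{\,*}&\in\calS\big(\Sigma,
     \calL(\calH^{s,-\gamma}_2,\calC^{\infty,-\gamma}_\eps)\big).
 \end{align*}
Here $S^{-\mu}_{cl}(\Sigma;E^0,E^1)$ is the space of classical operator-valued
symbols for the group action $\varrho^{(n+1)/2}\kappa_\varrho$. It contains
$\chi K$ whenever $K\in\ci(\Sigma\setminus\{0\},\calL(E^0,E^1))$ is homogeneous
of degree $-\mu$ and $\chi(\eta)$ is smooth, vanishes near $0$, and equals $1$
for large $|\eta|$. The normalizing factor cancels in the homogeneity relation.

\begin{lemma}\label{classes}
 Let $c_0$, $G$ and $r$ be as in the proof of Theorem {\rm\ref{main}}, with
 $\sigma_1=1$ near $[0,\varrho_0]$, and let $\chi$ be supported in the region
 where $r$ is defined. Then $c_0\in C^{-\mu}_O(\Sigma)$ and
 $\sigma(\chi G)\sigma_0+\chi r\in C^{-\mu}_G(\Sigma;\gamma,\gamma,\eps)$.
\end{lemma}

\begin{proof}
 For the first claim take $\widetilde P=\psi P\psi$, where
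 $\psi\in\cic(\intb)$ equals $1$ outside $[0,\varrho_0[\,\times X$. The
 normalization holds because $Q\equiv P$ on the open collar.

 With respect to the density $(t')^{n+1}dy'$, the kernel of $G$ is
 $\widetilde G=(t')^{-n-1}G$. Since $m_\gamma+m_{-\gamma}=n+1$, estimate
 \eqref{greenest} gives
  $$|\partial_\eta^\alpha D_yD'_{y'}\widetilde G(\eta;y,y')|\le
    C\,t^{\eps-m_\gamma}\spk{t}^{-N}\,(t')^{\eps-m_{-\gamma}}\spk{t'}^{-N},$$
 locally uniformly in $\eta\ne0$. Thus
 $\partial_\eta^\alpha D_y\widetilde G(\eta;y,\cdot)$ lies in
 $\calS^{-\gamma}_\eps\subset\calK^{-s,-\gamma}_2$, with norm
 $O(t^{\eps-m_\gamma}\spk{t}^{-N})$ in the latter space. By duality,
  $$|\partial_\eta^\alpha D(G(\eta)u)(y)|\le
    C\,t^{\eps-m_\gamma}\spk{t}^{-N}\|u\|_{\calK^{s,\gamma}_2}.$$
 Hence $G\in\ci(\Sigma\setminus\{0\},
 \calL(\calK^{s,\gamma}_2,\calS^\gamma_\eps))$. As $G$ is homogeneous, $\chi G$
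 is a classical symbol of order $-\mu$. The estimate for $\widetilde G$ is
 symmetric under the exchange of $(y,\gamma)$ and $(y',-\gamma)$, and $G^*$ is
 homogeneous because the group action is unitary. So the same argument applies
 to $G^*$. With \eqref{residual} in place of \eqref{greenest}, it also yields
 the required properties of $\chi r$ and its adjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
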